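\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\upto}{\upharpoonright}
\newcommand{\fr}{{}^{\frown}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\hj}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wf}{\operatorname{wf}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\W}{\mathsf{W}}

\title[Wadge ranks above the difference hierarchy]{On the Wadge ranks above the difference hierarchy of coanalytic sets}
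\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kechris and Martin, under the axiom of determinacy the $\om$-th level of the decreasing difference hierarchy of coanalytic sets has Wadge rank $\om_2$.
In this article, we carry this calculation past the whole difference hierarchy.
We determine the Wadge rank of every level of the $\sigma$-algebra generated by the coanalytic sets, and of every higher level of Selivanovskii's hierarchy of $C$-sets.
Each rank is the ultrapower, by Martin's measure, of the closure ordinal of a class of nonmonotone inductive definitions.
For the first three levels, one obtains the least recursively inaccessible, recursively Mahlo, and $\Pi_3$-reflecting ordinals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

In this article, we calculate the Wadge ranks of the pointclasses built from coanalytic sets by countable Boolean operations and the Suslin operation.
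We work in $\mathsf{ZF}+\mathsf{DC}$, and indicate each use of the axiom of determinacy $\AD$.
For a nonselfdual pointclass $\bG$, put $\Delta(\bG)=\bG\cap\neg\bG$.
The {\em Wadge rank} $o(\bG)$ is the order type of the Wadge degrees of $\Delta(\bG)$ sets, where a degree is identified with its dual.

Wadge \cite{Wad} calculated the ranks of the Borel classes and the length of the hierarchy of Borel degrees, and Fournier \cite{Fou} treated the increasing differences of coanalytic sets.
All these ordinals are less than $\om_2$.
The ordinal $\om_2$ is reached at the class $D^\ast_\om(\bP^1_1)$ of all sets $\bigcup_n(P_{2n}\setminus P_{2n+1})$, where $(P_n)_{n<\om}$ is a decreasing sequence of coanalytic sets.

\begin{theorem}[Kechris-Martin; see Steel \cite{St} and Kihara \cite{Kih}]\label{thm:KM}
Under $\AD$, $o(D^\ast_\om(\bP^1_1))=\om_2$.
\end{theorem}

Kihara \cite{Kih} gave a proof of this theorem by regarding differences of coanalytic sets as transfinite guessing processes.
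He also showed that the next level has rank greater than $\om_2\cdot\om_1$, and that the entire decreasing difference hierarchy is a proper part of $\bD^0_1(\bP^1_1\cup\bS^1_1)$.
Here, $\bS^0_1(\bP^1_1\cup\bS^1_1)$ consists of the countable unions of finite Boolean combinations of coanalytic sets.
It is only the first of the levels $\bS^0_\xi(\bP^1_1\cup\bS^1_1)$ of the $\sigma$-algebra generated by the coanalytic sets, which are defined from it as in the Borel hierarchy.
Much higher up, Martin showed that $o(\bS^1_2)=\om_{\om+1}$; see \cite{AL,VW}.
We know of no published calculation for any level of this $\sigma$-algebra.

\begin{question}\label{q:main}
Under $\AD$, what is the Wadge rank of $\bS^0_\xi(\bP^1_1\cup\bS^1_1)$?
\end{question}

Our answer involves recursively large ordinals.
For a Turing invariant function $f\colon 2^\om\to\om_1$, let $[f]$ be the ordinal represented by $f$ in the ultrapower by Martin's cone measure.
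Let $\pi_1(x)$ be the least recursively inaccessible ordinal, $\pi_2(x)$ the least recursively Mahlo ordinal, and $\pi_n(x)$ for $n\geq 3$ the least $\Pi_n$-reflecting ordinal, all relative to $x$.

\begin{theorem}[$\AD$]\label{thm:finite}
For $1\leq n<\om$, $o(\bS^0_n(\bP^1_1\cup\bS^1_1))=[\pi_n]$.
\end{theorem}

In particular, the Wadge degrees of $\bD^0_1(\bP^1_1\cup\bS^1_1)$ sets have order type $[\pi_1]$.
The calculation extends to the $C$-sets, which form the least $\sigma$-algebra containing the open sets and closed under the Suslin operation.
For $\eta<\om_1$, let $\mathcal{B}_\eta$ be the Boolean algebra generated by the clopen sets and $\bigcup_{\zeta<\eta}\bC_\zeta$, and let $\bC_\eta$ consist of the complements of the sets obtained from $\mathcal{B}_\eta$ by the Suslin operation.
Thus $\bC_0=\bP^1_1$, and $\bigcup_\eta\bC_\eta$ is the class of $C$-sets.
Let $\sigma_\eta(x)$ be the least $\alpha>\om$ such that $L_\alpha[x]\prec_{\Sigma_1}L_{\alpha^\ast}[x]$, where $\alpha^\ast$ is the $\eta$-th $x$-admissible ordinal above $\alpha$, counting from $0$.
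For instance, $\sigma_0(x)$ is the least $\alpha$ which is $\alpha^+$-stable relative to $x$.

\begin{theorem}[$\AD$]\label{thm:C}
For any $\eta<\om_1$, $o(\bC_{1+\eta})=[\sigma_\eta]$.
\end{theorem}

Both theorems are instances of one formula, which also covers the classes in between.
Let $\bS_{\eta,1}$ consist of the countable unions of $\mathcal{B}_\eta$ sets, and define $\bS_{\eta,\xi}$ for $1<\xi<\om_1$ as in the Borel hierarchy.
We refer to the classes $\bS_{\eta,\xi}$ and $\bC_\eta$ as {\em levels}.
Note that $\bS_{0,\xi}=\bS^0_\xi$ and $\bS_{1,\xi}=\bS^0_\xi(\bP^1_1\cup\bS^1_1)$.
For a pointclass $\bG$, let $\bG^\hj$ be the class of all sets
\[\big\{t:\{n\in\om:t\in P_n\}\in A\big\},\]
where each $P_n$ is coanalytic and $A\subseteq 2^\om$ is in $\bG$.
Since preimages commute with all the operations involved, we have $\bS_{\eta,\xi}^\hj=\bS_{1+\eta,\xi}$ and $\bC_\eta^\hj=\bC_{1+\eta}$.
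Hence every level above $\bP^1_1$ is of the form $\bG^\hj$ for a level $\bG$.

An operator $\Phi\colon 2^\om\to 2^\om$ generates the stages $X_\beta=\bigcup_{\gamma<\beta}\Phi(X_\gamma)$, and its {\em closure ordinal} $|\Phi|$ is the least $\beta$ with $X_{\beta+1}=X_\beta$.
Following Richter \cite{Ri}, two operators are combined by
\[
[\Phi_0,\Phi_1](X)=
\begin{cases}
\Phi_0(X)&\mbox{if }\Phi_0(X)\not\subseteq X,\\
\Phi_1(X)&\mbox{otherwise.}
\end{cases}
\]
An operator belongs to a pointclass if the relation $n\in\Phi(X)$ does.
For a lightface pointclass $\Gamma$, let $|\Gamma|^x$ be the supremum of $|\Phi|$ over $\Phi\in\Gamma(x)$, and let $|\Pi^0_1,\Gamma|^x$ be the supremum of $|[\Phi_0,\Phi_1]|$ over $\Phi_0\in\Pi^0_1(x)$ and $\Phi_1\in\Gamma(x)$.

\begin{theorem}[$\AD$]\label{thm:main}
Let $\bG$ be any level, and let $\Gamma$ be its lightface version.
Then
\[o(\bG^\hj)=\big[x\mapsto|\Pi^0_1,\Gamma|^x\big].\]
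Unless $\bG$ is $\bS^0_1$ or $\bS^0_2$, this ordinal is equal to $[x\mapsto|\Gamma|^x]$.
\end{theorem}

This answers Question \ref{q:main} for every $\xi$.
It also follows that the Wadge degrees in the whole $\sigma$-algebra generated by the coanalytic sets have order type $[x\mapsto|\Delta^1_1|^x]$ (Corollary \ref{cor:algebra}).
To compare these ordinals with Theorem \ref{thm:KM}, recall that under $\AD$ the uniform indiscernibles $u_\alpha$ satisfy $u_2=\om_2$ and $u_\om=\om_\om$.

\begin{cor}[$\AD$]\label{cor:size}
The Wadge rank of any level above $\bP^1_1$ lies strictly between $\om_\om$ and $\om_{\om+1}$, and has cofinality $\om_2$.
Each rank $\rho$ in Theorems \ref{thm:finite} and \ref{thm:C} satisfies $u_\rho=\rho$.
\end{cor}

The proof has two parts.
In Section \ref{sec:trees}, we express a Wadge rank as the ultrapower of a countable ordinal $\kappa_\Gamma(x)$, which measures the trees whose well-foundedness can be certified by a $\Gamma(x)$ function.
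In Sections \ref{sec:ind} and \ref{sec:large}, we calculate this ordinal without using determinacy.
Earlier links between Wadge degrees and the cone measure are due to Becker \cite{Be} and Kihara-Montalb\'an \cite{KM}.
The link between closure ordinals and recursively large ordinals is due to Richter \cite{Ri} and Richter-Aczel \cite{RA}.

\subsection{Preliminaries}\label{sec:prelim}

Our references are \cite{Mo} for descriptive set theory, \cite{AL,VW} for Wadge degrees, and \cite{Ba,Hi,Sa} for admissible sets and the hyperjump $\hj^x$.
Admissible ordinals are always greater than $\om$.
We identify a set with its characteristic function, and write $\varphi^x_e$ for the $e$-th partial $x$-computable function.

Under $\AD$, put $|A|_\W=\sup\{|B|_\W+1:B<_\W A\}$ for $A\subseteq\om^\om$, so that $o(\bG)=\{|A|_\W:A\in\Delta(\bG)\}$.
Counting only the nonselfdual degrees, as in \cite{Kih}, gives the same value when $o(\bG)$ is a limit ordinal.
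The Steel-Van Wesep theorem \cite{VW} says that if $A\leq_\W\neg A$, then this is witnessed by a Lipschitz function $f$, that is, one for which $f(u)\upto n$ depends only on $u\upto n$.

A set $X\subseteq 2^\om$ is {\em cofinal} if every real is computable from a member of $X$.

\begin{fact}[Martin, $\AD$]\label{fact:martin}
If $\bigcup_{n<\om}X_n$ is cofinal, then some $X_n$ has a closed cofinal subset.
\end{fact}

Indeed, some $X_n$ is cofinal.
Let I play $y\in 2^\om$ and II play $x\in 2^\om$, where II wins if $y\leq_Tx\in X_n$.
A strategy for I loses against any member of $X_n$ which computes it.
So II has a winning strategy, and the set of its responses is as required.
Under $\AD$, Turing invariant functions into $\om_1$ are prewellordered by comparison on a cone, and $[f]$ is the rank of $f$.
It suffices that $f$ be defined on a cone.

A {\em $\Gamma$-function} is a function into $\om$ whose graph is in $\Gamma$.
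It is total unless we call it partial.

\begin{definition}
A lightface pointclass $\Gamma$ is {\em good} if the following hold:
\begin{itemize}
\item[(G1)] $\Gamma$ includes $\Sigma^0_1$, is $\om$-parametrized, and is closed under $\land$, $\lor$ and $\exists^\om$.
\item[(G2)] If $f$ is partial computable and $A\in\Gamma$, then some $\Gamma$ set agrees with $f^{-1}[A]$ on the domain of $f$.
\item[(G3)] Every relation $R(t,n)$ in $\Gamma$, where $n$ ranges over $\om$, is uniformized by a partial $\Gamma$-function.
\end{itemize}
\end{definition}

These properties pass to $\Gamma(x)$, which depends only on the Turing degree of $x$.
The boldface class $\bG=\bigcup_x\Gamma(x)$ has a universal set, and is closed under countable unions and continuous preimages.

Let $\Gamma^\hj$ be the class of sets $\{t:\hj^t\in A\}$ with $A\in\Gamma$.
By the uniform $\Pi^1_1$-completeness of the hyperjump, the $\Gamma^\hj(x)$ relations $R(t,k)$ are exactly those of the form $A(P_t,k)$, where $A\in\Gamma(x)$ and the relation $n\in P_t$ is $\Pi^1_1(x)$.
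One may always take $P_t=\hj^{x\oplus t}$.
Consequently, if $\Gamma$ is good, then so is $\Gamma^\hj$, and its boldface version is $\bG^\hj$.
Moreover, $\Gamma^\hj(x)$ includes $\Pi^1_1(x)\cup\Sigma^1_1(x)$ and is closed under preimages by $\Delta^1_1(x)$ maps.

To define the lightface version of a level, fix a real $r$ coding its indices $\eta$ and $\xi$.
When discussing this level, we only consider oracles $x\geq_Tr$.
Let $J_\eta(t)$ be the join of the hierarchy $(H_\zeta)_{\zeta\leq\eta}$, where $H_0=r\oplus t$, $H_{\zeta+1}=\hj^{H_\zeta}$, and joins are taken at limits.
The classes $\Sigma_{\eta,\xi}$ and $C_\eta$ consist of the $J_\eta$-preimages of the $\Sigma^0_\xi(r)$ sets and of the $\Pi^1_1$ sets, respectively.
We use the following standard consequences of the uniformity of the hyperjump and the Spector-Gandy theorem; see \cite{Ba,Hi,Sa}.

\begin{fact}\label{fact:levels}
\begin{enumerate}
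\item $\Sigma_{\eta,\xi}$ and $C_\eta$ are good, and their boldface versions are $\bS_{\eta,\xi}$ and $\bC_\eta$.
Number arguments may be moved outside $J_\eta$.
\item The graph of $J_\eta$ is the intersection of a $\Pi^1_1(r)$ set and a $\Sigma^1_1(r)$ set.
\item Let $\delta(y)$ be the $\eta$-th $y$-admissible ordinal, counting from $0$.
A set $A$ is in $C_\eta(x)$ if and only if there is a $\Sigma_1$ formula $\psi$ such that, for all $t$,
\[t\in A\iff L_{\delta(x\oplus t)}[x\oplus t]\models\psi(x,t).\]
\end{enumerate}
\end{fact}

\section{Wadge ranks as ultrapowers}\label{sec:trees}

\subsection{Barred trees}

Trees are nonempty.
For a well-founded tree $T$, we write $\rk_T(p)$ for the rank of a node $p$, and $\rk(T)$ for the rank of the root.
Suppose that someone presents an infinite sequence and claims that it is a branch of $T$.
We ask how hard it is to point to a place where the claim fails.

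\begin{definition}
A function $b\colon Y^\om\to\om$ {\em bars} a tree $T$ on $Y$ if $t\upto b(t)\notin T$ for all $t\in Y^\om$.
For a good pointclass $\Gamma$, put
\[\kappa_\Gamma(x)=\sup\{\rk(S)+1:S\mbox{ is a tree on $\om$ barred by a $\Gamma(x)$-function}\}.\]
\end{definition}

No definability condition is imposed on $S$.
The union of all trees barred by $b$ is again barred by $b$, and there are countably many $\Gamma(x)$-functions.
Hence $\kappa_\Gamma$ is a Turing invariant function into $\om_1$.

\begin{theorem}[$\AD$]\label{thm:ultra}
Let $\Gamma$ be a good pointclass such that each $\Gamma(x)$ is closed under preimages by $\Delta^1_1(x)$ maps.
Then $o(\bG)=[\kappa_\Gamma]$.
\end{theorem}

Fix such a $\Gamma$ for the rest of this section.
Note that $\bG$ contains all Borel sets and is closed under Borel preimages.
We compare both ordinals with the ranks of trees on $\om^\om$ barred by $\bG$-functions.

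\subsection{Lower bound}

We first turn a barred tree into a guessing process.
The learner may reverse her guess each time she moves down the tree, and the bar tells her when to stop.

\begin{lemma}[$\AD$]\label{lem:tree-set}
If a tree $T$ on $\om^\om$ is barred by a $\bG$-function $b$, then $\rk(T)<o(\bG)$.
\end{lemma}

\begin{proof}
Let each $u\in\om^\om$ code a finite or infinite sequence of pairs $(t_i,e_i)\in\om^\om\times\om$ as follows.
The real $0^\om$ codes the empty sequence, and $0^k\fr(e+1)\fr(t\oplus v)$ codes the pair $(t,e)$ followed by the sequence coded by $v$.
For $p\in T$, let $\ell_p(u)$ be the length of this sequence if it is finite, and otherwise put
\[\ell_p(u)=b(p\fr(t_i)_{i<\om})-|p|.\]
The latter number is positive since $p\in T$.
Let $A_p$ be the set of all $u$ for which $\sum_{i<\ell_p(u)}e_i$ is odd.
As decoding is Borel, $\ell_p$ is a $\bG$-function, so $A_p\in\Delta(\bG)$.

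The set $A_p$ is nonselfdual.
Otherwise, a Lipschitz function $f$ reduces $A_p$ to $\neg A_p$.
The map $u\mapsto 0\fr f(u)$ has a fixed point $u$, and then $A_p(u)=A_p(0\fr f(u))=A_p(f(u))$, a contradiction.

If $q=p\fr t\in T$, then $\ell_p((e+1)\fr(t\oplus v))=\ell_q(v)+1$, so
\[A_p((e+1)\fr(t\oplus v))\equiv e+A_q(v)\pmod 2.\]
Thus both $A_q$ and $\neg A_q$ are reducible to $A_p$.
As $A_p$ is nonselfdual, $A_q<_\W A_p$.
By induction, $\rk_T(p)\leq|A_p|_\W$.
\end{proof}

\begin{lemma}[$\AD$]\label{lem:global}
If $[g]<[\kappa_\Gamma]$, then some tree on $\om^\om$ of rank at least $[g]$ is barred by a $\bG$-function.
\end{lemma}

\begin{proof}
By Fact \ref{fact:martin}, there are a closed cofinal set $K_{-1}$ and a single index which defines, for each $x\in K_{-1}$, a $\Gamma(x)$-function $b_x$ barring a tree of rank at least $g(x)$.
Let $S_x$ be the largest tree barred by $b_x$.

Regard each real as a code for a pair $(K,n)$, where $n\in\om$ and $K\subseteq 2^\om$ is the set of branches of a binary tree.
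Let $T$ consist of the sequences of codes for $(K_i,n_i)_{i<k}$ such that, for every $i<k$, the set $K_i$ is cofinal, $K_i\subseteq K_{i-1}$, and $(n_0,\dots,n_i)\in S_x$ for all $x\in K_i$.

To bar $T$, let $t=(K_i,n_i)_{i<\om}$ be given.
If $K_i=\emptyset$ or $K_i\not\subseteq K_{i-1}$ for some $i$, return $i+1$ for the least such $i$.
Otherwise, by compactness, $\bigcap_iK_i$ has a lexicographically least member $x$, and we return $k=b_x((n_i)_{i<\om})$.
Then $(n_i)_{i<k}\notin S_x$ and $x\in K_{k-1}$, so $t\upto k\notin T$.
The case distinction and the map $t\mapsto x$ are Borel, so we have defined a $\bG$-function.

For $p=(K_i,n_i)_{i<k}\in T$, write $K_p=K_{k-1}$ and $s_p=(n_i)_{i<k}$.
We claim that if $h$ is invariant and $h(x)\leq\rk_{S_x}(s_p)$ for all $x\in K_p$, then $[h]\leq\rk_T(p)$.
We argue by induction on $\rk_T(p)$.
Let $[h']<[h]$.
The set of $x\in K_p$ with $h'(x)<h(x)$ is cofinal, and for each such $x$ there is $n$ with $s_p\fr n\in S_x$ and $h'(x)\leq\rk_{S_x}(s_p\fr n)$.
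By Fact \ref{fact:martin}, one $n$ works on a closed cofinal set $K\subseteq K_p$.
Then $q=p\fr(K,n)\in T$, and $[h']\leq\rk_T(q)<\rk_T(p)$ by the induction hypothesis.
This proves the claim.
At the root, it gives $[g]\leq\rk(T)$.
\end{proof}

\subsection{Upper bound}

For the converse, we extract a bar from the Martin-Monk proof that the Wadge degrees are well-founded.
This requires the following closure property, which is probably folklore.
For $A\subseteq\om^\om\times 2^\om$, let $\exists^\ast A$ be the set of all $t$ whose section $A_t$ is nonmeager.

\begin{lemma}[$\AD$]\label{lem:category}
If $A\in\bG$, then $\exists^\ast A\in\bG$.
\end{lemma}

\begin{proof}
The class $\mathbf{\Lambda}=\{\exists^\ast A:A\in\bG\}$ is closed under continuous preimages and has a universal set, so it is nonselfdual.
Since all sets have the Baire property, the Kuratowski-Ulam theorem shows that $\mathbf{\Lambda}$ is closed under $\exists^\ast$.
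Suppose that $\mathbf{\Lambda}\not\subseteq\bG$.
Then $\neg\bG\subseteq\mathbf{\Lambda}$ by Wadge's lemma.

A set $Z\subseteq 2^\om$ is comeager if and only if $Z^\om$ is nonmeager in $(2^\om)^\om\simeq 2^\om$.
Indeed, if $Z^\om$ is comeager in a basic open set, apply the Kuratowski-Ulam theorem to a coordinate which that open set leaves free.
Now, each set in $\neg\mathbf{\Lambda}$ has the form $\{t:B_t\mbox{ is comeager}\}$ with $B\in\neg\bG$.
It therefore equals $\exists^\ast B'$, where $B'_t=(B_t)^\om$.
As $\neg\bG$ is closed under countable intersections, $B'\in\neg\bG\subseteq\mathbf{\Lambda}$.
Hence $\neg\mathbf{\Lambda}\subseteq\mathbf{\Lambda}$, a contradiction.
\end{proof}

\begin{lemma}[$\AD$]\label{lem:set-tree}
For any $A\in\Delta(\bG)$, some tree on $\om^\om$ of rank at least $|A|_\W$ is barred by a $\bG$-function.
\end{lemma}

\begin{proof}
Call $f\colon\om^\om\to\om^\om$ a {\em contraction} if $f(y)\upto(n+1)$ depends only on $y\upto n$.
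Regard each real as a code for a pair of contractions.
For a sequence $p=(f^0_i,f^1_i)_{i<k}$ of such pairs, put $B_p=(f^0_0\circ\dots\circ f^0_{k-1})^{-1}[A]$.
Let $T$ consist of those $p$ for which
\[B_{p\upto i}(f^0_i(y))\neq B_{p\upto i}(f^1_i(y))\quad\mbox{for all $i<|p|$ and $y\in\om^\om$}.\]

Let $t=(f^0_i,f^1_i)_{i<\om}$ and $\ep\in 2^\om$.
There is a unique sequence of reals $y_i$ with $y_i=f_i^{\ep(i)}(y_{i+1})$ for all $i$.
Each $y_i$ is continuous in $(t,\ep)$ and does not depend on $\ep\upto i$.
Consider the $\Delta(\bG)$ relation
\[E_i(t,\ep)\iff B_{t\upto i}(f^0_i(y_{i+1}))=B_{t\upto i}(f^1_i(y_{i+1})).\]

We claim that for each $t$ there is $i$ such that $\{\ep:E_i(t,\ep)\}$ is nonmeager.
Otherwise, all $E_i(t,\ep)$ fail on a comeager set of $\ep$, which we may assume to be closed under finite changes.
On this set we have, for every $k$,
\[A(y_0)\equiv\ep(0)+\dots+\ep(k-1)+B_{t\upto k}(y_k)\pmod 2,\]
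so changing one bit of $\ep$ changes $A(y_0)$.
However, by the Baire property, $A(y_0)$ is constant on a comeager subset of some basic open set $[s]$.
Changing the bit $\ep(|s|)$ gives a contradiction.

By Lemma \ref{lem:category} and (G3), there is a $\bG$-function which returns $i+1$ for some $i$ as in the claim.
This function bars $T$.

Finally, let $p\in T$ and $B<_\W B_p$.
Then $B_p$ is reducible to neither $B$ nor $\neg B$, so Player I wins both corresponding Lipschitz games.
His strategies are contractions reducing $\neg B$ and $B$ to $B_p$.
Hence $p$ has a child $q\in T$ with $B_q=B$.
By induction, $|B_p|_\W\leq\rk_T(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ultra}]
Lemmas \ref{lem:tree-set} and \ref{lem:global} give $[\kappa_\Gamma]\leq o(\bG)$.
By Lemma \ref{lem:set-tree}, it remains to show that $\rk(T)<[\kappa_\Gamma]$ whenever a tree $T$ on $\om^\om$ is barred by a $\Gamma(y)$-function $b$.

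For $x\geq_Ty$, let $T^x$ be the tree of nodes of $T$ all of whose entries are $x$-computable.
Put $a_n=\varphi^x_n$ if this function is total, and $a_n=0^\om$ otherwise.
The tree $\{s\in\om^{<\om}:(a_{s(i)})_{i<|s|}\in T\}$ has the same rank as $T^x$, and it is barred by the $\Gamma(x)$-function $t\mapsto b((a_{t(i)})_{i<\om})$.
Hence $\rk(T^x)<\kappa_\Gamma(x)$.
For each $p\in T$, the function $h_p(x)=\rk_{T^x}(p)$ is invariant and defined on a cone, and $[h_q]<[h_p]$ if $q$ properly extends $p$.
Therefore $\rk(T)\leq[h_{\langle\rangle}]<[\kappa_\Gamma]$.
\end{proof}

\section{Inductive definitions}\label{sec:ind}

By Section \ref{sec:prelim}, Theorem \ref{thm:ultra} applies to $\Gamma^\hj$ whenever $\Gamma$ is good.
We now compare $\kappa_{\Gamma^\hj}(x)$ with closure ordinals.
Determinacy is not used in this section.

\subsection{Upper bound}

Given a bar, we repeatedly choose a branch $t$ which has not yet been excluded, and exclude it at the place indicated by the bar.
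To evaluate the bar we need the hyperjump of $t$.
As in the usual proof of the Gandy basis theorem, we obtain it by choosing $t$ together with its hyperjump as a leftmost branch.

\begin{prop}\label{prop:upper}
If $\Gamma$ is good, then $\kappa_{\Gamma^\hj}(x)\leq|\Pi^0_1,\Gamma|^x$.
\end{prop}

\begin{proof}
Let $S$ be barred by $b(t)=B(\hj^{x\oplus t})$, where $B$ is a partial $\Gamma(x)$-function.
Fix uniformly $x$-computable trees $T_e$ such that $e\notin\hj^{x\oplus t}$ if and only if $(t,f)\in[T_e]$ for some $f$.
Let $u\in\om^\om$ code the triple $(t,Y,(f_e)_{e<\om})$ given by
\[t(i)=u(3i),\qquad Y(e)=u(3e+1),\qquad f_e(j)=u(3\langle e,j\rangle+2),\]
where $\langle e,j\rangle\geq e$.
Let $V$ be an $x$-computable tree whose branches code the triples such that $Y\in 2^\om$ and $(t,f_e)\in[T_e]$ for all $e\notin Y$.
For $v\in V$, put $t(v)=(v(3i))_{3i<|v|}$.

Identify $\om$ with the disjoint union of two copies of $\om^{<\om}$.
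Given $X\subseteq\om$, call a string {\em dead} if its first copy is in $X$, and {\em forbidden} if its second copy is in $X$.
We use the following operators.
\begin{itemize}
\item $\Phi_0(X)$ declares $v\in V$ dead if $t(v)$ is forbidden or all children of $v$ in $V$ are dead.
\item To obtain $\Phi_1(X)$, start at the root of $V$ and repeatedly move to the least child which is not dead.
If this yields a branch $(t,Y,(f_e)_e)$ and $B(Y)=k$, then $\Phi_1(X)$ declares $t\upto k$ forbidden.
\end{itemize}
Clearly $\Phi_0\in\Pi^0_1(x)$.
By (G2) and (G3), there is $\Phi_1\in\Gamma(x)$, with at most one output for each $X$, which behaves as described whenever the branch is defined.
Put $\Phi=[\Phi_0,\Phi_1]$.

We claim that, as long as the root is not dead, the induction continues, only $\Phi_0$ declares nodes dead, and no member of $S$ is forbidden.
It suffices to consider a stage $X$ at which $\Phi_0(X)\subseteq X$ and the root is not dead.
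At this stage, a branch $u=(t,Y,(f_e)_e)$ of $V$ has a dead initial segment if and only if $t$ has a forbidden one.
The backward direction follows from $\Phi_0(X)\subseteq X$.
For the forward direction, take an initial segment $v$ of $u$ which died at the earliest stage.
Its child along $u$ was not yet dead, so $t(v)$ was forbidden.

Every node which is not dead has a child which is not dead.
So $\Phi_1$ finds the leftmost branch $u=(t,Y,(f_e)_e)$ without dead initial segments.
By the definition of $V$, $\hj^{x\oplus t}\subseteq Y$.
If $e\in Y\setminus\hj^{x\oplus t}$, change $Y(e)$ to $0$ and replace $f_e$ with some $f$ such that $(t,f)\in[T_e]$.
This gives a branch to the left of $u$ with the same $t$, and hence without dead initial segments, which is impossible.
Thus $Y=\hj^{x\oplus t}$, and $\Phi_1$ forbids $t\upto b(t)$.
This string was not forbidden before, and it is not in $S$.
This verifies the claim.

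Consequently, the root is declared dead by $\Phi(X_\delta)$ for a least $\delta<|\Phi|$.
Let $V_S$ be the tree of all initial segments of the strings $(s(0),1,0,\dots,s(k-1),1,0)$ with $s\in S$ and $k=|s|$.
Then $V_S\subseteq V$, and $t(v)\in S$ for all $v\in V_S$.
Hence a node of $V_S$ which dies at a stage $\leq\delta$ dies strictly later than all its children.
Therefore $\rk(S)\leq\rk(V_S)\leq\delta<|\Phi|$.
\end{proof}

\subsection{Lower bound}

For the lower bound, we require anyone who claims to descend through a well-order to present the well-order as well.
The order presented is then ill-founded, and we locate a false bit by examining the end of its correct part.
This use of well-founded parts is in the spirit of Friedman's games \cite{Fr}.

A {\em labeled order} $w$ consists of a linear order $\leq_w$ on a subset of $\om$, and labels $Y^w_n\in 2^\om$ for $n\in\om$.
We code $w$ by an element of $2^\om$, each bit of which decides a statement $m\leq_wn$ or $Y^w_n(i)=1$.
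For $n$ in the field of $w$, let $w_{<n}$ be the initial segment below $n$.
Let $\wf(w)$ be the largest well-ordered initial segment of $w$, and $|w|$ the order type of $\wf(w)$.
Two initial segments are regarded as equal if they have the same elements, with the same order and labels.

\begin{lemma}\label{lem:next}
Let $\Gamma$ be good, and let $z$ be a labeled well-order.
Suppose that the following relation on labeled orders $w$, numbers $k$ and binary strings $\tau$ is in $\Gamma^\hj(x)$:
\[N(w,k,\tau)\iff k\leq_zk\ \land\ \wf(w)=z_{<k}\ \land\ \tau\subset Y^z_k.\]
Then $|z|\leq\kappa_{\Gamma^\hj}(x)$.
\end{lemma}

\begin{proof}
Fix $a$ in the field of $z$.
Let $S$ consist of the pairs $(z\upto l,s)$ such that $|s|=l$ and $a>_zs(0)>_z\dots>_zs(l-1)$, where $z\upto l$ is the string of the first $l$ bits of $z$.
This is a tree on $2\times\om\simeq\om$ of rank $|z_{<a}|$.
It suffices to bar $S$ by a $\Gamma^\hj(x)$-function.

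For $w\in 2^\om$ and $d\in\om^\om$, let $Q(w,d,l)$ hold in the following two cases:
\begin{enumerate}
\item The pair $(w\upto l,d\upto l)$ already shows that $w$ is not a labeled order, or that $a,d(0),d(1),\dots$ is not strictly decreasing in $w$.
\item $w$ is a labeled order, and $N(w',k,\tau)$ holds for some $k$, $\tau$ and $w'$, where $w'$ is $w$ or some $w_{<n}$, such that $w\upto l$ shows one of the following: $\tau\not\subset Y^w_k$; or $m\leq_wm$ and $k\not\leq_wm$, where $m$ is some number outside $\wf(w')$.
\end{enumerate}
Then $Q\in\Gamma^\hj(x)$.
If $N(w',k,\tau)$ holds, then $\tau\subset Y^z_k$, and $k\leq_zm$ for every $m$ in the field of $z$ outside $\wf(w')$.
So (2) implies $w\upto l\neq z\upto l$.
In both cases, therefore, $(w\upto l,d\upto l)\notin S$.

By (G3), it remains to find, for each $(w,d)$, some $l$ with $Q(w,d,l)$.
If (1) never holds, then $w$ is a labeled order and $a$ lies in its ill-founded part.
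Let $I$ be the longest common initial segment of $w$ and $z$.
As $a\notin I$, it is proper in both, so $I=z_{<k}$ for some $k$.
Also, $I=\wf(w')$, where $w'$ is $w$ or some $w_{<n}$.
Thus $N(w',k,\tau)$ holds for all $\tau\subset Y^z_k$.
By the maximality of $I$, either $Y^w_k\neq Y^z_k$, or $k$ is not the least element of $w$ outside $I$.
In the latter case, $k\not\leq_wm$ for some $m\notin I$ in the field of $w$.
Hence (2) holds for all large $l$.
\end{proof}

For the two lowest levels, we also need Gandy's argument for $|\Pi^0_1|^x=\om_1^x$; see \cite{RA}.

\begin{lemma}\label{lem:gandy}
Let $(X_\beta)$ be the stages of $[\Phi_0,\Phi_1]$, where $\Phi_0\in\Pi^0_1(x)$ and $\Phi_1\in\Delta^1_1(x)$.
If $\lambda$ is $x$-admissible, then $(X_\beta)_{\beta<\lambda}$ is $\Sigma_1$ over $L_\lambda[x]$, uniformly in $\lambda$, and $\Phi_0(X_\lambda)\subseteq X_\lambda$.
\end{lemma}

\begin{proof}
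A $\Delta^1_1(x)$ relation is uniformly $\Delta_1$ over admissible sets containing $x$ and $\om$, so the first assertion follows by $\Sigma_1$-recursion.
Let $n\in\Phi_0(X_\lambda)$, and let $T$ be an $x$-computable binary tree with $[T]=\{X:n\in\Phi_0(X)\}$.
For each $j$, we have $X_\beta\upto j\in T$ for all large $\beta<\lambda$.
By admissibility, there is an increasing sequence $(\beta_j)_{j<\om}$ with supremum $\beta<\lambda$ such that $X_{\beta_j}\upto j\in T$.
Since $X_{\beta_j}$ converges to $X_\beta$, we get $n\in\Phi_0(X_\beta)\subseteq X_{\beta+1}$.
\end{proof}

\begin{prop}\label{prop:lower}
If $\Gamma=\Sigma_{\eta,\xi}$, then $|\Pi^0_1,\Gamma|^x\leq\kappa_{\Gamma^\hj}(x)$.
\end{prop}

\begin{proof}
Let $\Phi=[\Phi_0,\Phi_1]$ with $\Phi_0\in\Pi^0_1(x)$ and $\Phi_1\in\Gamma(x)$.
By (G3), some partial $\Gamma(x)$-function $\phi_1$ chooses an element of $\Phi_1(X)\setminus X$ whenever there is one.
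Put $\phi(X)=\min(\Phi_0(X)\setminus X)$ if this exists, and $\phi(X)=\phi_1(X)$ otherwise.
Write $J(X)=J_\eta(x\oplus X)$.
By the definition of $\Gamma$, there are an operator $\Psi$ and a relation $B$, both in $\Delta^1_1(x)$, such that
\[\Phi(X)=\Psi(J(X)),\qquad \phi(X)=k\iff B(J(X),k).\]
Let $z$ be the labeled well-order of type $|\Phi|$ whose $\beta$-th element is $\phi(X_\beta)\in X_{\beta+1}\setminus X_\beta$, with label $J(X_\beta)$.
We verify the hypothesis of Lemma \ref{lem:next}.

For a labeled order $w$, put
\[X^w_n=\bigcup_{m<_wn}\Psi(Y^w_m),\qquad X^w=\bigcup_{m\in\wf(w)}\Psi(Y^w_m).\]
The map $(w,n)\mapsto X^w_n$ is $\Delta^1_1(x)$, and the relation $i\in X^w$ is $\Pi^1_1(x)$.
By induction along $\wf(w)$, we see that $\wf(w)$ is an initial segment of $z$ if and only if
\begin{equation}\label{eq:correct}
(\forall n\in\wf(w))\ [Y^w_n=J(X^w_n)\ \land\ B(Y^w_n,n)],
\end{equation}
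and that in this case $X^w=X_{|w|}$.
Hence $N(w,k,\tau)$ is the conjunction of \eqref{eq:correct}, $\tau\subset J(X^w)$, and $\phi(X^w)=k$.
The second conjunct is in $\Gamma^\hj(x)$, since $\tau\subset J(X)$ is a $\Gamma(x)$ relation.

Suppose that $\eta>0$.
Then $\Gamma$ contains all arithmetical sets.
By Fact \ref{fact:levels} (2), condition \eqref{eq:correct} is arithmetical in $\hj^{x\oplus w}$, so it is in $\Gamma^\hj(x)$.
Moreover, $\phi$ is a partial $\Gamma(x)$-function, which takes care of the third conjunct.

Suppose that $\eta=0$.
Then the bracketed condition in \eqref{eq:correct} is $\Delta^1_1(x)$, so \eqref{eq:correct} is $\Sigma^1_1(x)$.
For the third conjunct, call $e$ a {\em bound} for $w$ if $\varphi_e^{x\oplus w}$ codes a well-order which is not isomorphic to any $w_{<n}$.
This is a $\Pi^1_1(x)$ condition.
If $e$ is a bound, then $\wf(w)$ consists of those $n$ for which $w_{<n}$ embeds into that well-order, so $X^w$ is $\Delta^1_1(x\oplus w)$, uniformly in $e$.
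As the graph of $\phi$ is $\Delta^1_1(x)$, the statement ``$w$ has a bound and $\phi(X^w)=k$'' is $\Pi^1_1(x)$.
If $w$ has no bound, then $|w|=\om_1^{x\oplus w}$, which is $x$-admissible.
In that case, \eqref{eq:correct} and Lemma \ref{lem:gandy} give $\phi(X^w)=\phi_1(X^w)$.
So the third conjunct may be replaced with
\[[\mbox{$w$ has a bound}\land\phi(X^w)=k]\ \lor\ [\mbox{$w$ has no bound}\land\phi_1(X^w)=k],\]
which is in $\Gamma^\hj(x)$.
\end{proof}

\section{Recursively large ordinals}\label{sec:large}

\subsection{Stable ordinals}

It remains to treat the levels $C_\eta$.
For $\eta=0$, the second equality below is due to Richter and Aczel \cite{RA}.

\begin{prop}\label{prop:stable}
$\kappa_{C_\eta^\hj}(x)=|C_\eta|^x=\sigma_\eta(x)$.
\end{prop}

\begin{proof}
Write $\kappa=\kappa_{C_\eta^\hj}(x)$ and $\sigma=\sigma_\eta(x)$, and let $\beta^\ast$ be the $\eta$-th $x$-admissible ordinal above $\beta$.
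Since $C_\eta$ contains all arithmetical sets, Proposition \ref{prop:upper} gives $\kappa\leq|C_\eta|^x$.
We show that $|C_\eta|^x\leq\sigma\leq\kappa$.

As $L_\sigma[x]\prec_{\Sigma_1}L_{\sigma^\ast}[x]$, the ordinal $\sigma$ is $x$-admissible and a limit of $x$-admissibles.
Since $\eta<\om_1^x$, $\Sigma_1$-recursion shows that $\beta^\ast<\sigma$ for all $\beta<\sigma$.
If a real $X$ is in $L_{\beta+1}[x]$, then all $x$-admissibles above $\beta$ are $(x\oplus X)$-admissible, so $\delta(x\oplus X)\leq\beta^\ast$.

Let $\Phi\in C_\eta(x)$ be defined by $\psi$ as in Fact \ref{fact:levels} (3).
The relation $Y=\Phi(X)$ is $\Sigma_1$, being witnessed by the structure $L_{\delta(x\oplus X)}[x\oplus X]$, and this structure is in $L_\sigma[x]$ whenever $X$ is.
Hence the sequence $(X_\beta)_{\beta<\sigma}$ of stages is $\Sigma_1$ over $L_\sigma[x]$, and both it and $X_\sigma$ belong to $L_{\sigma+1}[x]$.
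The relation $k\in\Phi(X)$ has the following $\Sigma_1$ definition: $\psi$ holds of $x$ and $(X,k)$ in some $L_\gamma[x\oplus X]$ such that the $(x\oplus X)$-admissibles $\leq\gamma$ have order type at most $\eta$.
If $k\in\Phi(X_\sigma)$, then such a witness lies in $L_{\sigma^\ast}[x]$.
Thus the $\Sigma_1$ statement ``$k\in\Phi(X_\beta)$ for some $\beta$'' holds in $L_{\sigma^\ast}[x]$, and hence in $L_\sigma[x]$.
This means that $k\in X_\sigma$.
Therefore $|\Phi|\leq\sigma$.

For the last inequality, we first observe that each $\beta<\sigma$ is $\Sigma_1$-definable from $x$ in $L_{\beta^\ast}[x]$.
Indeed, the elements so definable form a $\Sigma_1$-elementary substructure, which collapses to some $L_\gamma[x]$.
Since $\Sigma_1$ formulas persist upward, the collapse is the identity.
If $\gamma\leq\beta$, then $\gamma^\ast\leq\beta^\ast$, so $L_\gamma[x]\prec_{\Sigma_1}L_{\gamma^\ast}[x]$, contrary to $\beta<\sigma$.
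Hence $\beta<\gamma$.

Enumerate the $\Delta_0$ formulas in three variables as $(\theta_k)_{k<\om}$.
Let $c_k$ be the $<_{L[x]}$-least pair $(\beta,a)$ satisfying $\theta_k(x,\beta,a)$, if there is one, and call $k$ a {\em name} of this $\beta$.
Let $\nu(\beta)$ be the name $k$ of $\beta$ for which $(c_k,k)$ is lexicographically least.
Then $\nu$ is injective, and $\nu(\beta)=k$ is a $\Sigma_1$ relation.
By the above observation, for $\beta<\sigma$ the value $\nu(\beta)$ is defined, with a witness in $L_{\beta^\ast}[x]$.

Fix $\alpha<\sigma$.
Let $z$ be the well-order of type $\alpha+1$ whose $\beta$-th element is $\nu(\beta)$, with all labels zero.
For a well-order $v$, the condition $v=z_{<k}$ is equivalent to
\[\nu(\alpha)\notin v\ \land\ (\forall n\in v)\ \nu(|v_{<n}|)=n\ \land\ \nu(|v|)=k.\]
This is a $\Sigma_1$ statement.
As $|v|<\om_1^{x\oplus v}$, we have $|v|^\ast\leq\delta(x\oplus v)$, so the statement is true if and only if it is true in $L_{\delta(x\oplus v)}[x\oplus v]$.
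By Fact \ref{fact:levels} (3), it is a $C_\eta(x)$ property of $(v,k)$.
Since $\wf(w)$ is uniformly $\Pi^1_1$ in $w$, and the condition that its labels are zero is $\Sigma^1_1$, the relation $N$ of Lemma \ref{lem:next} is in $C_\eta^\hj(x)$.
Hence $\alpha<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:C} and \ref{thm:main}]
The condition $\Phi_0(X)\subseteq X$ is $\Pi^0_2(x)$ for $\Phi_0\in\Pi^0_1(x)$.
Hence $|\Pi^0_1,\Gamma|^x=|\Gamma|^x$ for every level other than $\Sigma^0_1$ and $\Sigma^0_2$.
By Propositions \ref{prop:upper}, \ref{prop:lower} and \ref{prop:stable}, we have $\kappa_{\Gamma^\hj}(x)=|\Pi^0_1,\Gamma|^x$ for every level $\Gamma$, and this value is $\sigma_\eta(x)$ if $\Gamma=C_\eta$.
Now apply Theorem \ref{thm:ultra} to $\Gamma^\hj$.
\end{proof}

\subsection{Reflecting ordinals}

We return to the $\sigma$-algebra generated by the coanalytic sets.
The following results are used in their relativized form.

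\begin{fact}[Richter \cite{Ri}, Richter-Aczel \cite{RA}]\label{fact:richter}
\begin{enumerate}
\item For $n\geq 1$, $\pi_n(x)$ is the least $x$-admissible $\lambda$ such that each $\Pi_n$ sentence with parameters true in $L_\lambda[x]$ is true in $L_\beta[x]$ for some $x$-admissible $\beta<\lambda$.
\item $|\Pi^0_1,\Delta^0_1|^x=\pi_1(x)$, $|\Pi^0_1,\Pi^0_1|^x=\pi_2(x)$, and $|\Pi^0_{n-1}|^x=\pi_n(x)$ for $n\geq 3$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Theorem \ref{thm:main} and Fact \ref{fact:richter} (2), it suffices to check that $|\Pi^0_1,\Sigma^0_n|^x\leq\pi_n(x)$.
This is the usual reflection argument.
Let $\Phi=[\Phi_0,\Phi_1]$ with $\Phi_0\in\Pi^0_1(x)$ and $\Phi_1\in\Sigma^0_n(x)$.
By Lemma \ref{lem:gandy}, for $x$-admissible $\lambda$, we have $\Phi(X_\lambda)=\Phi_1(X_\lambda)$, and the relation $\tau\subset X_\lambda$ is uniformly $\Delta_2$ over $L_\lambda[x]$.
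So $k\in\Phi(X_\lambda)$ is expressed over all such $L_\lambda[x]$ by one $\Sigma_{n+1}$ formula.
If it holds at $\lambda=\pi_n(x)$, fix a witness for the leading quantifier and apply Fact \ref{fact:richter} (1).
We obtain $k\in\Phi(X_\beta)$ for some $\beta<\lambda$, so $k\in X_\lambda$.
Hence $|\Phi|\leq\pi_n(x)$.
\end{proof}

\begin{cor}[$\AD$]\label{cor:algebra}
The Wadge degrees of the sets in the $\sigma$-algebra generated by the coanalytic sets have order type $[x\mapsto|\Delta^1_1|^x]$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, the order type is $\sup_{\xi<\om_1}[x\mapsto|\Sigma^0_\xi|^x]$, which is at most the stated ordinal.
Conversely, suppose that $g(x)<|\Delta^1_1|^x$ on a cone.
By Fact \ref{fact:martin}, there are a closed cofinal set $K$ and a single $\Delta^1_1$ index which defines, for each $x\in K$, an operator $\Phi_x$ with $g(x)<|\Phi_x|$.
The relation ``$x\in K$ and $n\in\Phi_x(X)$'' is Borel, say $\bS^0_\xi$.
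Then $g(x)<|\Sigma^0_\xi|^x$ for cofinally many $x$, and hence on a cone.
\end{proof}

\subsection{Comparison with $\om_2$}

We now locate our ordinals among the cardinals.
For the facts on uniform indiscernibles and projective ordinals used here, see Kechris \cite{Ke}.

\begin{proof}[Proof of Corollary \ref{cor:size}]
Suppose that $f(x)$ is $x$-admissible on a cone, and let $y$ be a real.
By Silver's theorem, every $x$-admissible ordinal is an uncountable cardinal of $L[y]$ when $x\geq_Ty^\sharp$.
Since $L[y]$ has a definable well-order, its ultrapower by the cone measure satisfies {\L}o\'s's theorem.
This ultrapower is well-founded, so it is $L[y]$ itself.
Thus $[f]$ is an uncountable cardinal of $L[y]$.
Applying this to $y^\sharp$ in place of $y$, we see that $[f]$ is a Silver indiscernible for $L[y]$.
Hence $[f]$ is a uniform indiscernible.

If $\lambda$ is $\pi_n$ or $\sigma_\eta$, then $\lambda(x)$ is an $x$-admissible limit of $x$-admissibles, so the $x$-admissibles below it have order type $\lambda(x)$.
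Sending $g$ to the function ``the $g(x)$-th $x$-admissible'' therefore embeds $\rho=[\lambda]$ into the uniform indiscernibles below $\rho$.
Hence $\rho=u_\rho>u_\om=\om_\om$.

Let $\bG$ be any level above $\bP^1_1$.
Then $o(\bG)\geq[\pi_1]>\om_\om$.
A complete $\bG$ set is $\bD^1_2$, so $o(\bG)<o(\bS^1_2)=\om_{\om+1}$.
As the only infinite regular cardinals below $\om_{\om+1}$ are $\om$, $\om_1$ and $\om_2$, the cofinality of $o(\bG)$ is at most $\om_2$.
By Steel's argument (\cite[Theorem 1.2]{St}; see \cite[Section 4.2]{Kih}), it is at least $\om_2$ provided that $B\cap(\mathsf{WO}\times\om^\om)\in\Delta(\bG)$ whenever $B,C\in\bG$ have complementary sections at each point of the set $\mathsf{WO}$ of well-orders.
This holds because $\bG$ includes $\bP^1_1\cup\bS^1_1$, and the complement of that set is $C\cup(\neg\mathsf{WO}\times\om^\om)$.
\end{proof}

\section{Beyond the $C$-sets}

The method also applies to larger pointclasses.
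Let $|\Gamma|^x_1$ be the supremum of the closure ordinals of those $\Phi\in\Gamma(x)$ for which $\Phi(X)$ always has at most one element.

\begin{theorem}[$\AD$]\label{thm:spector}
If $\Gamma$ is good and closed under $\forall^\om$, then $o(\bG^\hj)=[x\mapsto|\Gamma|^x_1]$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:ultra}, it suffices to show that $\kappa_{\Gamma^\hj}(x)=|\Gamma|^x_1$.
The proof of Proposition \ref{prop:upper} is unaffected if only the least element of $\Phi_0(X)\setminus X$ is added whenever this set is nonempty.
As $\Gamma$ contains all arithmetical sets, the resulting operator is in $\Gamma(x)$.
Hence $\kappa_{\Gamma^\hj}(x)\leq|\Gamma|^x_1$.

Conversely, let $\Phi\in\Gamma(x)$ have at most one output for each $X$.
Let $z$ be the well-order of type $|\Phi|$ whose $\beta$-th element is the member of $\Phi(X_\beta)$, with all labels zero.
Apart from the conditions on labels, $N(w,k,\tau)$ says that $n\in\Phi(\{m:m<_wn\})$ for all $n\in\wf(w)$, and that $k\in\Phi(\wf(w))\setminus\wf(w)$.
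This is in $\Gamma^\hj(x)$, since that class is also closed under $\forall^\om$.
Now apply Lemma \ref{lem:next}.
\end{proof}

If $\Gamma$ is a Spector pointclass including $\Sigma^1_1$, then the substitution property gives $\Gamma^\hj=\Gamma$.
In this case Theorem \ref{thm:spector} gives the rank of $\bG$ itself.

Our arguments depend on closure under countable unions, so they do not determine the ranks of the finer Wadge classes between two consecutive levels.
A natural first case is the following.

\begin{question}
Under $\AD$, is the Wadge rank of the class of differences of two $\bS^0_1(\bP^1_1\cup\bS^1_1)$ sets represented by the least recursively inaccessible limit of recursively inaccessible ordinals relative to $x$?
\end{question}

\end{document}
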